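\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{adjustbox}
\usepackage{array}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\newcommand{\Arn}{\operatorname{Arn}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{On the Arnold number of Grassmannians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
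We give a short proof of the bounds of Blakey and Krutowski on the least number of Hamiltonian fixed points on isotropic Grassmannians and quadrics. The hardest example, a map of $S^2\times S^2$ with two fixed points, is given by an explicit formula, which also settles the omitted case of the quadric $Q^4$.
\end{abstract}

\maketitle

\begin{quote}
\emph{Mathematics is the part of physics where experiments are cheap.} -- \emph{V.~I.~Arnold}
\end{quote}

\section{Introduction}

\subsection{The Arnold number}
For a closed symplectic manifold $(M,\omega)$, write $\Arn(M)$ for the least number of fixed points of a Hamiltonian diffeomorphism, and $\Crit(M)$ for the least number of critical points of a smooth function. Degenerate points are allowed in both counts. The strong Arnold conjecture is the inequality
\begin{equation}
\Arn(M)\ge\Crit(M).
\end{equation}
Blakey and Krutowski \cite{BK} showed that it fails by arbitrarily large amounts on certain flag varieties. The purpose of this note is to simplify the proof of their theorem.

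Let $OG(m,\ell)$ be the variety of $m$-planes in $\C^\ell$ that are isotropic for the standard symmetric bilinear form, let $Q^n=OG(1,n+2)$ be the quadric, and let $LG(n,2n)$ be the complex Lagrangian Grassmannian. Each carries the K\"ahler form of its Pl\"ucker embedding; rescaling this form does not change the Arnold number.

\subsection{Some history}
The conjecture is true for tori \cite{CZ}, for projective spaces \cite{Fortune}, and when $\omega$ and $c_1$ vanish on $\pi_2$ \cite{RO}. Weaker lower bounds in the presence of holomorphic spheres were found by Schwarz \cite{Schwarz} and extended by Gong \cite{Gong}. For Hamiltonian homeomorphisms the conjecture fails in every dimension above two \cite{BHS}.

Smooth counterexamples appeared in 2026. On $Q^3$, a map with three fixed points is obtained in \cite{OAI} by perturbing an involution. On $Q^2=S^2\times S^2$, Jiao \cite{Jiao} found a map with two fixed points by a much more delicate method. He starts from a Dehn twist, passes to a rescaling limit, merges saddles of a reduced generating function, and transfers the result back to the original map. The theorem of \cite{BK} extends the first example to infinite families and quotes the second.

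According to \cite{BK}, Abouzaid and Shelukhin are developing a general way of merging fixed points. A merging theorem in real dimension at least six has since been proved by Jiao and Yuan \cite{JY}. We use neither.

\subsection{Main results}
Apart from the case of $Q^4$, the following is \cite[Theorem 1.1]{BK}. It is the combination of Propositions \ref{prop:crit}, \ref{prop:grass}, \ref{prop:Q2}, \ref{prop:lower} and, for $Q^4$ only, Proposition~\ref{prop:Q4}.

\begin{thm}\label{thm:main}
For $n\ge1$, the values and bounds in Table~\ref{tab} hold.
\end{thm}

\begin{table}[H]
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{1ex}
\begin{adjustbox}{center}
\begin{tabular}{|>{$}l<{$}|>{$}c<{$}|>{$}c<{$}|>{$}c<{$}|}
\hline
M & \Crit(M) & \Arn(M)\le & \Arn(M)\ge\\
\hline\hline
OG(n-k,2n+1),\ 0<k<n & (n-k)(n+k+1)-\binom{n-k+1}{2}+1 & \Crit(M)-(n-k) & n+k\\ \hline
OG(n,2n+1) & \binom{n+1}{2}+1 & \lfloor\tfrac{n^2}{2}\rfloor+2 & 2n\\ \hline
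Q^n & n+1 & \max(n,2) & \max(n,2)\\ \hline
LG(n,2n),\ n\text{ even} & \binom{n+1}{2}+1 & \tfrac{n(n+2)}{4}+1 & n+1\\ \hline
LG(n,2n),\ n\text{ odd} & \binom{n+1}{2}+1 & \tfrac{(n+1)^2}{4}+1 & n+1\\ \hline
\end{tabular}
\end{adjustbox}
\caption{Critical numbers and Arnold numbers.}
\label{tab}
\end{table}

\begin{remark}
The equality $\Arn(Q^4)=4$ is anticipated in the last remark of \cite{BK}; the method of \cite{JY} may well give another proof. We treat it in Section~\ref{sec:Q4}, on which nothing else depends.
\end{remark}

\subsubsection{What is simplified}
The proof in \cite{BK} relies on Jiao's theorem, Takens's theorem on merging critical points \cite{Takens}, Po\'zniak's normal form for clean intersections, and the computation of the quantum cohomology ring of each variety. None of these is assumed here.

The main change concerns $Q^2$. We twist each sphere through an angle depending on the heights, so that the fixed set consists of two spheres. Adding one quadratic polynomial to the Hamiltonian leaves a single fixed point on each, as one sees by computing a radial derivative. This replaces the whole construction of \cite{Jiao}. The function that appears is a deformation of the function with three critical points in \cite[Section 4]{OAI}, where it serves a different purpose.

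The second change concerns merging critical points. Like Takens, we collapse an arc in a level set. However, we only push forward functions that are constant near the arc, and then sum them, as in the usual construction of Lyapunov functions \cite{Conley}. No singular function arises, so his smoothing theorem is not needed.

The other ingredients are not new. The involutions are essentially those of \cite{BK}, and we perturb them by the elementary argument of \cite[Section 2]{OAI}. (Their optimality in the compact group, also shown in \cite{BK}, is not part of the theorem and is not reproved.) For the lower bounds we use positivity of Schubert calculus, as in \cite{FW,Gong}, in place of ring computations. Like \cite{BK}, we quote Schwarz's general estimate, which is the only input from Floer theory.

\section{Hamiltonian diffeomorphisms with few fixed points}

\subsection{Perturbing involutions}
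Throughout, $M$ is closed, and $\varphi_H^t$ is the flow of the Hamiltonian vector field $X_H$ of a time-independent function $H$. The following form of a classical observation (cf.\ \cite{Yorke}) turns fixed points into critical points.

\begin{lemma}\label{lem:short}
Suppose that $H_j\to H$ in $C^2(M)$, and that $dH$ and the Hessian of $H$ vanish at $p$. If $p_j\to p$ and $\varphi^1_{H_j}(p_j)=p_j$, then $p_j$ is a critical point of $H_j$ for all large $j$.
\end{lemma}

\begin{proof}
The loops $\gamma_j(t)=\varphi^t_{H_j}(p_j)$, $0\le t\le1$, converge uniformly to $p$. So for large $j$ they lie in a fixed chart, and $\|DX_{H_j}\|\le\frac12$ along them. As $\dot\gamma_j$ has mean zero,
\[
\max|\dot\gamma_j|\le\max|\ddot\gamma_j|=\max|DX_{H_j}(\gamma_j)\dot\gamma_j|\le\tfrac12\max|\dot\gamma_j| .
\]
Hence $\dot\gamma_j=0$.
\end{proof}

\begin{lemma}[\cite{OAI}]\label{lem:inv}
If $g$ is a Hamiltonian diffeomorphism of $M$ with $g^2=\operatorname{Id}$, then $\Arn(M)\le\Crit(\Fix(g))$.
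\end{lemma}

\begin{proof}
The set $\Fix(g)$ is a submanifold whose tangent spaces are the $(+1)$-eigenspaces of $dg$. Take a smooth function $f$ on it, extend it to $M$, and average to get a $g$-invariant extension $K$. Then $g$ commutes with $\varphi_K^t$, so $(g\varphi_K^\eps)^2=\varphi^1_{2\eps K}$. By compactness and Lemma~\ref{lem:short} with $H=0$, for small $\eps>0$ every fixed point of $g\varphi^\eps_K$ is a critical point of $K$. It is then fixed by $\varphi_K^\eps$, hence by $g$, and so it is a critical point of $f$.
\end{proof}

\subsection{Merging critical points}

\begin{lemma}\label{lem:merge}
Let $f$ be a smooth function on a closed $m$-manifold $X$. Suppose that its critical points lie in a disjoint union $I=I_0\sqcup\dots\sqcup I_d$, where each $I_j$ is a point or a smoothly embedded compact arc on which $f$ is constant. Then $\Crit(X)\le d+1$.
\end{lemma}

\begin{proof}
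Each arc has an arbitrarily small neighborhood $\R\times\R^{m-1}$ in which it is $[0,1]\times\{0\}$. Take a smooth $b\colon\R^m\to[0,1]$, compactly supported in $(-1,2)\times\R^{m-1}$ and equal to $1$ exactly on the arc. The map
\[
(t,z)\mapsto\Big(t-\int_{t-3}^t b(\tau,z)\,d\tau,\ z\Big)
\]
is the identity outside a compact set, and its Jacobian $1-b(t,z)+b(t-3,z)$ is zero on the arc and positive elsewhere. These maps combine to a smooth map $\kappa\colon X\to X$ that sends the $I_j$ to distinct points $q_j$, and sends $X\setminus I$ diffeomorphically onto $X\setminus\{q_0,\dots,q_d\}$.

Fix a metric. Call $u\in C^\infty(X)$ \emph{admissible} if it is constant near each $I_j$ and $du(\nabla f)\ge0$. For every $p\notin I$, some admissible $u$ has $du(\nabla f)>0$ at $p$. Indeed, adding to $f$ a small bump function supported in $X\setminus I$ gives $\tilde f$ with $\tilde f(p)\notin f(I)$ and with $d\tilde f(\nabla f)>0$ on $X\setminus I$. Take $u=\lambda\circ\tilde f$, where $\lambda'\ge0$ vanishes near the finite set $f(I)$ and is positive at $\tilde f(p)$.

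Choose countably many admissible $u_i$ such that the open sets $\{du_i(\nabla f)>0\}$ cover $X\setminus I$. Then $u_i=\bar u_i\circ\kappa$, and $\bar u_i$ is smooth because it is constant near each $q_j$. For $c_i>0$ decreasing fast enough, $\sum c_i\bar u_i$ converges in $C^\infty(X)$. Away from the $q_j$, the sum has positive derivative along $\kappa_*\nabla f$.
\end{proof}

\begin{proposition}\label{prop:crit}
A flag variety $X=G/P$ of complex dimension $d$, with $G$ connected and semisimple, has $\Crit(X)=d+1$.
\end{proposition}

\begin{proof}
We may assume $d\ge1$. Since $[\omega]^d\ne0$, the cup-length estimate gives $\Crit(X)\ge d+1$.

A generic height function on $X$, viewed as an adjoint orbit, is Morse with only even indices \cite{BS}. By rearrangement \cite[Theorem 4.8]{Milnor}, there is a Morse function $f$ with the same indices whose value at each critical point is the index. Let $\Omega$ be the union of the gradient lines going from index $0$ to index $2d$. Its complement is a finite union of stable and unstable manifolds of codimension at least two, so $\Omega$ is connected and dense. Since the basins of the local minima are open and disjoint, there is just one local minimum $I_0$. Likewise there is just one local maximum $I_d$.

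For $0<j<d$, let $L$ be the regular part of $f^{-1}(2j)$. Sliding along gradient lines retracts $\Omega$ onto $\Omega\cap L$, which is dense in $L$ because $\Omega$ is dense and invariant under the flow. Thus $L$ is a connected manifold of dimension $2d-1\ge3$. In a Morse chart at a critical point of index $2j$, the level set is the null cone of an indefinite form, so it contains a short segment centered at that point. By general position, we can join these segments end to end in $L$ to form one smoothly embedded arc $I_j$. Now apply Lemma~\ref{lem:merge}.
\end{proof}

\subsection{Grassmannians of types $B$ and $C$}
Recall that
\begin{equation}\label{eq:dim}
\dim_\C OG(m,\ell)=m(\ell-m)-\binom{m+1}{2},\qquad \dim_\C LG(n,2n)=\binom{n+1}{2}.
\end{equation}
These are flag varieties, except that $OG(m,2m)$ is a disjoint union of two flag varieties for $m\ge1$. Proposition~\ref{prop:crit} therefore gives the column $\Crit(M)$ of Table~\ref{tab}.

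\begin{proposition}\label{prop:grass}
The upper bounds in Table~\ref{tab} hold for $M\neq Q^2,Q^4$.
\end{proposition}

\begin{proof}
Split the ambient vector space into coordinate subspaces $A\oplus B$, orthogonal for the bilinear form, with $\dim A$ even. The map $g=-\operatorname{Id}_A\oplus\operatorname{Id}_B$ lies in the connected group $SO(\ell)$ or $Sp(n)$, so it induces a Hamiltonian involution of $M$. A subspace $W$ is fixed exactly when $W=(W\cap A)\oplus(W\cap B)$, and an isotropic subspace of $A$ or $B$ has at most half its dimension. By Lemma~\ref{lem:inv} and Proposition~\ref{prop:crit}, $\Arn(M)$ is at most the sum of $\dim_\C Z+1$ over the components $Z$ of $\Fix(g)$ listed below. Put $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$.

For $OG(n-k,2n+1)$ with $k>0$, take $\dim B=1$. Then $\Fix(g)=OG(n-k,2n)$ is connected, of complex codimension $n-k$, and the sum is $\Crit(M)-(n-k)$.

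For $OG(n,2n+1)$, take $\dim A=2a$. Then $\Fix(g)=OG(a,2a)\times OG(b,2b+1)$ has two components, and the sum is $a(a-1)+b(b+1)+2=\lfloor n^2/2\rfloor+2$.

For $LG(n,2n)$, take $\dim A=2a$. Then $\Fix(g)=LG(a,2a)\times LG(b,2b)$. The sum $\binom{a+1}2+\binom{b+1}2+1$ is $n(n+2)/4+1$ for even $n$, and $(n+1)^2/4+1$ for odd $n$.

The first two cases include the quadrics of odd dimension. For $Q^n$ with $n\ge6$ even, take $\dim A=4$. Then $\Fix(g)=Q^2\sqcup Q^{n-4}$, and the sum is $3+(n-3)=n$.
\end{proof}

\subsection{The quadric surface}\label{sec:Q2}
Identify $Q^2$ with the set of pairs $(x,y)$ of unit vectors in $\R^3$, with the sum of the two area forms. The functions $x_3$ and $y_3$ generate the rotations $R_t$ of the two factors about $e_3$. Let $s(t)=\sin(\pi t/2)$, and let $\chi$ be a smooth function equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $\sigma=\pm1$, set
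\begin{equation}\label{eq:ham}
H_\sigma=\pi x_3\big(s(y_3)-\sigma\big),\qquad
K_\sigma=H_\sigma+\eps\,\chi(\sigma y_3)\,(y_1+x_1y_1+x_2y_2).
\end{equation}
The flows of $H_+$ and $H_-$ preserve $x_3$ and $y_3$, and have the same time-one map
\begin{equation}\label{eq:twist}
\psi(x,y)=\big(R_{\pi(s(y_3)+1)}\,x,\ R_{\pi x_3s'(y_3)}\,y\big).
\end{equation}

\begin{proposition}\label{prop:Q2}
For small $\eps>0$, the Hamiltonian diffeomorphism
\begin{equation}
\psi_\eps=\varphi^1_{K_+}\circ\psi^{-1}\circ\varphi^1_{K_-}
\end{equation}
has exactly two fixed points, namely $(-e_1,\pm e_3)$. Hence $\Arn(Q^2)\le2$.
\end{proposition}

\begin{proof}
\emph{Step 1: the fixed points of $\psi$:} The spheres $Z_\sigma=S^2\times\{\sigma e_3\}$ are fixed pointwise, and there are no other fixed points. Indeed, if $|y_3|<1$, the first angle in \eqref{eq:twist} lies in $(0,2\pi)$, so $x$ is moved unless $x_3=\pm1$. In that case the second angle has absolute value in $(0,\pi^2/2]\subset(0,2\pi)$, so $y$ is moved.

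\emph{Step 2: the critical points of $K_\sigma$ near $Z_\sigma$:} Use $w=(y_1,y_2)$ as a coordinate near $\sigma e_3$, and put $r=|w|$. Then $H_\sigma=-\sigma x_3\rho(r)$, where
\[
\rho(r)=\pi\big(1-s(\sqrt{1-r^2})\big)=\tfrac{\pi^3}{32}r^4+\cdots
\]
is analytic. So $dH_\sigma$ and the Hessian of $H_\sigma$ vanish on $Z_\sigma$. Choose $r_0>0$, independent of $\eps$, such that for $0<r<r_0$ the ratio $\rho(r)/r$ is positive and increasing and $\chi(\sigma y_3)=1$. For $r<r_0$,
\[
K_\sigma=\langle x,V(w)\rangle+\eps w_1,\qquad V(w)=\big(\eps w_1,\ \eps w_2,\ -\sigma\rho(r)\big).
\]
At $w=0$ we have $dK_\sigma=\eps(1+x_1)\,dw_1+\eps x_2\,dw_2$, which vanishes exactly when $x=-e_1$. At a critical point with $w\ne0$, varying $x$ gives $x=\pm V/|V|$, and then varying $r$ gives
\[
0=\partial_rK_\sigma=\pm\,\partial_r|V|+\eps w_1/r .
\]
This is impossible, since $|V|=r\sqrt{\eps^2+(\rho/r)^2}$ satisfies $\partial_r|V|>\eps$. Thus $(-e_1,\sigma e_3)$ is the only critical point in this neighborhood of $Z_\sigma$.

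\emph{Step 3: conclusion:} The map $\varphi^1_{K_\sigma}$ equals $\psi$ on $\{\sigma y_3\le0\}$, so it preserves both halves $\{\pm y_3\ge0\}$. It follows that $\psi_\eps=\varphi^1_{K_\sigma}$ on $\{\sigma y_3\ge0\}$. In particular, $(-e_1,\pm e_3)$ are fixed. Suppose that $\psi_{\eps_j}$ had another fixed point $p_j$ for a sequence of positive $\eps_j\to0$. Since $\psi_{\eps_j}\to\psi$, by Step 1 a subsequence of $p_j$ converges to a point of some $Z_\sigma$. By Lemma~\ref{lem:short} with $H=H_\sigma$, its terms are eventually critical points of the corresponding $K_\sigma$. This contradicts Step 2.
\end{proof}

\subsection{Lower bounds}
We use the following case of \cite[Corollary 1.3]{Schwarz}; see also \cite[Section 1]{Gong} for the statement with complex coefficients. \emph{Let $M$ be closed and monotone, with $c_1(\pi_2(M))=N\Z$ and $N>0$. If a class in $H^2(M;\C)$ is not nilpotent in small quantum cohomology, then $\Arn(M)\ge N$.}

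\begin{proposition}\label{prop:lower}
The lower bounds in Table~\ref{tab} hold.
\end{proposition}

\begin{proof}
Let $S$ be the tautological bundle and $h=c_1(S^*)$, a positive multiple of $[\omega]$. In the ordinary Grassmannian, $M$ is cut out by a transverse section of $\operatorname{Sym}^2S^*$ or $\Lambda^2S^*$. By adjunction,
\[
c_1(OG(m,\ell))=(\ell-m-1)h,\qquad c_1(LG(n,2n))=(n+1)h .
\]
On $OG(n,2n+1)$, which includes $Q^1$, the class $h$ is even. Indeed, taking real parts embeds $S$ in the trivial bundle $\R^{2n+1}$ with an orientable line bundle as complement, so $w_2(S)=0$. In every case, then, $M$ is monotone and $N$ is a positive multiple of the claimed bound. It remains to see that $h$ is not nilpotent.

On a flag variety, genus zero Gromov--Witten invariants of subvarieties count rational curves meeting their general translates \cite[Lemma 14]{FP}. Hence, for a Schubert class $\alpha$, the product $h*\alpha$ has nonnegative coefficients in the Schubert basis. No cancellation can occur in the powers of $h$, so it suffices to show that $h*\alpha\ne0$ for every $\alpha$. If $\alpha$ is not the point class, then already $h\cup\alpha\ne0$, because $h$ is ample.

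For the point class, let $\beta$ be the class of a Schubert curve, which is a line in the minimal projective embedding of $M$, and put $c=c_1(\beta)$. The lines of class $\beta$ through any given point form a nonempty family of the expected dimension $c-2$. They sweep out a cone of dimension $c-1$, which meets every linear subspace of codimension $c-1$. Therefore $\langle h,\mathrm{pt},h^{c-1}\rangle_\beta>0$, and $h*\mathrm{pt}\ne0$.
\end{proof}

This completes the proof of \cite[Theorem 1.1]{BK}.

\subsection{The remaining quadric}\label{sec:Q4}

\begin{proposition}\label{prop:Q4}
There is a Hamiltonian diffeomorphism of $Q^4$ with exactly four fixed points.
\end{proposition}

\begin{proof}
After a unitary change of coordinates,
\[
Q^4=\{[\xi:\eta]\in\mathbb{P}(\C^3\oplus\C^3):\xi_0\eta_0+\xi_1\eta_1+\xi_2\eta_2=0\}.
\]
Scale $\omega$ so that $\mu_\nu=(|\xi_\nu|^2-|\eta_\nu|^2)/(|\xi|^2+|\eta|^2)$ generates $(\xi_\nu,\eta_\nu)\mapsto(e^{it/2}\xi_\nu,e^{-it/2}\eta_\nu)$. Let $\iota$ change the signs of $\xi_2$ and $\eta_2$. Its fixed set is $Q^2\sqcup Q^0$, where $Q^2=\{\xi_2=\eta_2=0\}$ and $Q^0$ consists of two points. The Segre map identifies this $Q^2$ with the one in Section~\ref{sec:Q2} in such a way that $u=\mu_0-\mu_1$ and $v=\mu_0+\mu_1$ restrict to $x_3$ and $y_3$.

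\emph{Step 1: extending $\psi$:} Let $\Psi$ be the time-one map of $\pi u(s(v)+1)+\pi\mu_2$. It commutes with $\iota$, restricts to $\psi$ on $Q^2$, and sends $(\xi_\nu,\eta_\nu)$ to $(\lambda_\nu\xi_\nu,\bar\lambda_\nu\eta_\nu)$, where
\begin{gather*}
\lambda_0=ie^{i\pi t_0/2},\qquad\lambda_1=-ie^{-i\pi t_1/2},\qquad\lambda_2=i,\\
t_0=s(v)+us'(v),\qquad t_1=s(v)-us'(v).
\end{gather*}
On $Z_\sigma$ we have $\lambda_0=\lambda_1=-\sigma$. So there $d\Psi$ has eigenvalues $\pm i$ on the normal space of $Q^2$, which is the $(-1)$-eigenspace of $d\iota$.

We claim that $\Fix(\Psi)=Z_+\sqcup Z_-\sqcup Q^0$. At a fixed point outside $Q^2$, all nonzero coordinates are multiplied by the same number, $i$ or $-i$. So at most one coordinate in each pair $\xi_\nu,\eta_\nu$ is nonzero, $|u|,|v|<1$, and $t_\nu\in2\Z$ for each $\nu\in\{0,1\}$ with $\mu_\nu\ne0$. Suppose that $\mu_0$ and $\mu_1$ are both nonzero. Then $s(v)=(t_0+t_1)/2\in\Z$ gives $v=0$, and $t_0=\pi u/2\in2\Z$ gives $u=0$, a contradiction. Suppose that exactly one of them, $\mu_\nu$, is nonzero. Then $t_\nu=\sin\theta+\theta\cos\theta$ with $\theta=\pi v/2$ and $0<|\theta|<\pi/2$, so $0<|t_\nu|<2|\sin\theta|<2$, again a contradiction. Thus $\mu_0=\mu_1=0$, and the point lies in $Q^0$.

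\emph{Step 2: extending $\psi_\eps$:} As $Q^2$ is simply connected, the symplectic isotopy $\eps\mapsto\psi_\eps\psi^{-1}$ is generated by a smooth family of Hamiltonians. Extend them to $\iota$-invariant functions on $Q^4$ that vanish on a fixed neighborhood of $Q^0$, and let $\Theta_\eps$ be the resulting isotopy. Then $\Psi_\eps=\Theta_\eps\Psi$ commutes with $\iota$, restricts to $\psi_\eps$ on $Q^2$, and equals $\Psi$ near $Q^0$. For small $\eps>0$ it has exactly four fixed points in $Q^2\sqcup Q^0$.

Suppose that $\Psi_{\eps_j}$ had a further fixed point $p_j$ for a sequence $\eps_j\to0$. By Step 1, a subsequence converges to some $p\in Z_+\sqcup Z_-$. Take a chart at $p$ in which $\iota$ is linear. The distinct points $p_j$ and $\iota p_j$ are both fixed, and $\Psi_{\eps_j}\to\Psi$ in $C^1$. So any limit of $(p_j-\iota p_j)/|p_j-\iota p_j|$ is a nonzero normal vector fixed by $d\Psi_p$, contrary to Step 1.
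\end{proof}

\end{document}
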